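\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\hypersetup{hidelinks}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\Dc}{\mathcal D^c(A,H)}
\newcommand{\Pc}{\mathcal P(A,H)}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\Hrt}{\mathcal A}
\newcommand{\OH}{\mathbb O_H}
\newcommand{\K}{\operatorname{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}_H}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\tria}{\operatorname{Tria}}
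\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\Id}{\mathrm{Id}}

\title{The Optimal Grading Gap for Stable Cellularity\\ in Hopfological Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a nontrivial finite-dimensional connected graded Hopf algebra of top degree $\ell$, and let $A$ be a positive $H$-module algebra. Qi proved that every compact hopfological module has a finite-cell representative if $A_d=0$ for $0<d<\ell$. We replace $\ell$ by $N/2$, where $N$ is the largest order of a complex root of the graded dimension of $H$. Under this shorter gap, the compact derived categories of $A$ and $A_0$ have the same algebraic $K$-theory in all degrees. The new gap is optimal for every $H$ in odd characteristic, and for every $H$ with involutive antipode in characteristic two. For $p$-DG algebras the exact threshold is $p$, in place of $2p-2$, and a bounded $t$-structure with finite-length heart still exists. Sufficiency follows from a d\'evissage theorem in which the $t$-structure need only be respected up to a bounded shift. Optimality is detected by traces in Hochschild homology.
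\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}
In hopfological algebra \cite{Kh,Qi14}, a finite-dimensional Hopf algebra $H$ acting on an algebra $A$ gives rise to a derived category $\D(A,H)$. Computing the Grothendieck group of its compact part $\Dc$ is a basic step in categorification at roots of unity.

We work in the setting of \cite{Qi26}. Thus $H\ne\kk$ is a finite-dimensional nonnegatively graded Hopf algebra over a field $\kk$, with $H_0=\kk$ and top degree $\ell$. This forces $\operatorname{char}\kk=p>0$. The $H$-module algebra $A=\bigoplus_{d\ge0}A_d$ is locally finite, and $A_0$ is split semisimple with trivial $H$-action. Let $P_x=Ae_x$, $x\in J$, be the indecomposable projectives. A graded $A\#H$-module is \emph{finite cell} if it has a finite filtration with subquotients $q^nP_x$. The objects isomorphic to such modules form a subcategory $\Pc\subseteq\Dc$, and the question is when this inclusion is an equality.

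For positive DG algebras the corresponding equality is a theorem of Schn\"urer \cite{Schn}; see also Keller--Nicol\'as \cite{KN}. In the hopfological case it can fail, but Qi \cite[Theorems 4.10 and 6.4]{Qi26} proved it under the gap $A_d=0$ for $0<d<\ell$. He left the optimal gap undetermined \cite[Remark 6.12]{Qi26}. For $p$-DG algebras, where $H=\kk[\partial]/(\partial^p)$ and $\deg\partial=2$, his theorem needs $A_+$ to start in degree at least $2p-2$, while his counterexamples start in degree at most $p/2$. We know of no later improvement of either bound.

\subsection{The connected-Hopf theorem with the optimal gap}
Every complex root of $\dim_qH=\sum_d(\dim H_d)q^d$ is a root of unity (Lemma~\ref{lem:PBW}). Put
\[
 N=\text{the largest order of a root of }\dim_qH,\qquad
 \OH=\mathbb Z[q^{\pm1}]/(\dim_qH).
\]
Let $\mathcal S=\{q^{-j}P_x:x\in J,\ 0\le j<\ell\}$, and write $\tria(\mathcal S)$ for its triangulated closure, with no summands adjoined.

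\begin{thm*}[\ref{thm:main}]
If $A_d=0$ for $0<d<N/2$, then
\[
 \tria(\mathcal S)=\Pc=\Dc,\qquad \K_0(\Dc)\cong\bigoplus_{x\in J}\OH[P_x].
\]
Moreover, induction gives $\K_n(\D^c(A_0,H))\cong\K_n(\Dc)$ for every $n\in\mathbb Z$.
\end{thm*}

One always has $\lceil N/2\rceil\le\ell$, with equality only if $\dim H=2$, or if $\dim H=3$ and $\ell=2$. The difference can be arbitrarily large. For $H=\kk[\partial_1,\dots,\partial_m]/(\partial_i^p)$ with $\deg\partial_i=2$, one has $\ell=m(2p-2)$, but $N/2=p$ for every $m$.

Qi's theorem also provides a bounded $t$-structure. This survives under an intermediate gap. Let $\delta$ be the top degree of $H_+/H_+^2$.

\begin{thm*}[\ref{thm:tstructure}]
If $A_d=0$ for $0<d<(\ell+\delta)/2$, then $\Dc$ has a bounded $t$-structure. If $H$ is generated by one element, then $\ell+\delta=N$ and the heart has finite length.
\end{thm*}

\subsection{Why the gap cannot be shortened}
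Write $S$ for the antipode of $H$.

\begin{thm*}[\ref{thm:sharp}]
Suppose that $p$ is odd, or that $p=2$ and $S^2=\Id$. For every integer $0<r<N/2$ there is a finite-dimensional commutative algebra $A$ with trivial $H$-action such that $A_0=\kk$, $A_d=0$ for $0<d<r$, and $\Pc\ne\Dc$.
\end{thm*}

This covers all commutative and all cocommutative $H$. In particular, the optimal $p$-DG gap is $A_1=\dots=A_{p-1}=0$, for every prime $p$.

Two points remain open. If $p=2$ and $S^2\ne\Id$, we only show that $N/2$ is optimal among bounds depending on $\dim_qH$; we do not know whether such $H$ exist. Also, for general $H$ we do not construct a bounded $t$-structure when the gap lies between $N/2$ and $(\ell+\delta)/2$.

\subsection{The proofs and earlier work}
The number $N/2$ is the slope of the sharp vanishing line for $\Ext_H(\kk,\kk)$. Consequently, the composites of the functors $q^d[1]$, $d\ge N/2$, fail to be left exact for Qi's $t$-structure by only a bounded amount. If they were left exact, the d\'evissage theorem of Burklund--Levy \cite{BL} would apply.

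Theorem~\ref{thm:devissage} shows that a bounded failure is harmless. We present the category in question as a quotient of a category of filtered objects. The kernel has a filtration whose layers satisfy the original hypothesis with one more degree to spare. After finitely many repetitions, Burklund--Levy applies to every layer. The method is related to Waldhausen's vanishing theorem for Nil groups \cite{Wa} and to Efimov's towers of deformed tensor algebras \cite[Section~4]{Ef}. Those arguments assume flatness or $t$-exactness, which is unavailable here.

The counterexamples extend the retracts and algebra-valued traces of \cite[Section~6]{Qi26}, which in turn build on a matrix of Boocher--DeVries \cite{BD}. We replace the differential by a cohomology class of high degree, and the trace by its analogue in higher Hochschild homology.

\subsection{Organization}
Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:slope} computes the slope of $H$. Section~\ref{sec:devissage} proves the d\'evissage theorem and is independent of Hopf algebras. Section~\ref{sec:gap} applies it to cellularity and constructs the $t$-structure. Section~\ref{sec:sharp} proves optimality.

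\section{Preliminaries in hopfological algebra}\label{sec:prelim}

\subsection{Cellular modules and the stable category}
We follow \cite[Section~2]{Qi26}. In particular, $(q^nM)_i=M_{i-n}$, and by Morita equivalence we may assume $A_0=\prod_{x\in J}\kk e_x$. Put $L_x=A_0e_x$. Morphisms have degree zero, and $\sHom$ denotes morphisms in the stable category of all graded $H$-modules. We use the following facts from \cite{Qi26}.
\begin{enumerate}
\item[(Q1)] $\Dc$ is the stable category of the Frobenius category of finitely generated cofibrant modules. It is the thick closure of the $q^nP_x$, and $\Pc$ is a triangulated subcategory (Lemmas 2.9, 2.11 and 2.12).
\item[(Q2)] A finitely generated cofibrant module $U$ lies in $\Pc$ if and only if $U\oplus M\cong M'$ as modules, for some finite-cell modules $M,M'$ (Proposition 3.5).
\item[(Q3)] $\D^c(A_0,H)$ has a bounded $t$-structure whose heart has finite length and simple objects $q^{-j}L_x$, $0\le j<\ell$. Its Grothendieck group is free over $\OH$ on the $[L_x]$ (Theorems 4.10 and 6.4 for $A=A_0$).
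\item[(Q4)] $\sHom(\kk,q^d\kk[s])=0$ if $s<0$ and $d>-\ell$ (Lemma 4.8).
\end{enumerate}
For $s\ge0$, the group in (Q4) is
\[
 E^{s,d}:=\Ext_H^s(\kk,q^d\kk).
\]
We also use Thomason's theorem \cite[Theorem 2.1]{Th}. It says that if a strictly full triangulated subcategory contains every object up to summands, then an object belongs to it exactly when its class lies in the image of $\K_0$ of the subcategory.

\subsection{DG categories and $K$-theory}
All DG categories are small and $\kk$-linear. We write $D(\T)$ for the derived category of $\T$, and regard the objects of $\T$ as compact objects of $D(\T)$. A DG functor $F:\T\to\D$ induces a functor $D(\T)\to D(\D)$, again denoted by $F$. Its right adjoint is restriction $F_*$, and both functors preserve coproducts. Tensoring with the cone of the bimodule map $\T(-,-)\to\D(F-,F-)$ defines an endofunctor $\bar T_F$ of $D(\T)$, with triangles
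\[
 Y\longrightarrow F_*FY\longrightarrow\bar T_FY\longrightarrow Y[1].
\]
We call $F$ \emph{generating} if the thick closure of its image is the category of compact objects of $D(\D)$.

We write $\K_n$, $n\in\mathbb Z$, for nonconnective $K$-theory. It is Morita invariant and additive, commutes with filtered colimits, and has a long exact sequence for each DG quotient $\N\to\G\to\G/\N$; see \cite{Sch,Ke06,BGT}. The monad on $D(\G)$ associated with $\G\to\G/\N$ is the Bousfield localization that kills the localizing subcategory generated by $\N$ \cite{Dr,Ke06}.

\begin{thm}[{Burklund--Levy \cite[Theorem 1.3 and Sections 2 and 3.3]{BL}}]\label{thm:BL}
Let $\T$ be pretriangulated, with a bounded $t$-structure with heart $\Hrt$. Let $F:\T\to\D$ be generating, and suppose that
\[
 \Hom(X,\bar T_FY[n])=0\qquad(X,Y\in\Hrt,\ n\le0).
\]
Then the compact objects of $D(\D)$ carry a bounded $t$-structure for which $F$ is $t$-exact. The functor $F$ identifies $\Hrt$ with a full subcategory of the new heart that is closed under subobjects and generates it under finite extensions. If $\Hrt$ is noetherian, then $\K_n(F)$ is an isomorphism for all $n$, and both groups vanish for $n<0$.
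\end{thm}

The displayed condition implies the hypothesis in \cite{BL} that $F$ be fully faithful on the heart, in the sense of mapping spaces. The assertion for $n<0$ rests on \cite{AGH}.

\section{The slope of a connected Hopf algebra}\label{sec:slope}

\subsection{A filtration}
\begin{lem}\label{lem:PBW}
The field $\kk$ has characteristic $p>0$. The algebra $H$ has a finite multiplicative filtration $H=F^0\supseteq F^1=H_+\supseteq F^2\supseteq\cdots$ by graded ideals such that
\[
 \gr_FH\cong\kk[z_1,\dots,z_m]/(z_1^p,\dots,z_m^p),
\]
where $z_i$ has internal degree $d_i>0$ and filtration weight $w_i>0$. Consequently,
\begin{equation}\label{eq:hilbert}
 \dim_qH=\prod_{i=1}^m\frac{1-q^{pd_i}}{1-q^{d_i}},\qquad
 \ell=(p-1)\sum_id_i,\qquad N=p\max_id_i.
\end{equation}
\end{lem}
\begin{proof}
The Hopf algebra $\bigoplus_fH_+^f/H_+^{f+1}$ is generated by primitive elements. Let $\mathfrak g\ne0$ be its space of primitives. By Milnor--Moore \cite[Theorems 5.18 and 6.11]{MM}, this Hopf algebra is $U(\mathfrak g)$ in characteristic zero, and is the restricted enveloping algebra $u(\mathfrak g)$ in characteristic $p$. The first case contradicts $\dim H<\infty$.

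Lift a bihomogeneous basis of $\mathfrak g$ to elements $z_i\in H_+^{f_i}$ of degree $d_i$, $1\le i\le m$. By the PBW theorem, $\dim H=p^m$, and $H_+^f$ is spanned by the ordered monomials $\prod z_i^{a_i}$ with $a_i<p$ and $\sum a_if_i\ge f$.

Put $b=mp$ and $w_i=bf_i-1$. Let $F^w$ be the span of all words in the $z_i$ of weight at least $w$. The description of $H_+^f$ gives $H_+^{f+1}\subseteq F^{bf}$. Modulo $H_+^{f_i+f_j+1}$, the commutator $[z_i,z_j]$ is a linear combination of elements $z_k$ with $f_k=f_i+f_j$. Hence $[z_i,z_j]\in F^{w_i+w_j+1}$. In the same way, $z_i^p\in F^{bpf_i-1}\subseteq F^{pw_i+1}$. So $\gr_FH$ is a quotient of the truncated polynomial algebra, and the two have equal dimension. The formulas \eqref{eq:hilbert} follow.
\end{proof}

The comparison of $\lceil N/2\rceil$ with $\ell$ in the introduction is immediate from \eqref{eq:hilbert}.

\subsection{The vanishing line}
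The next argument uses a spectral sequence of May's type \cite{May}. For related vanishing lines and nonvanishing results in the cocommutative case, see \cite{AD,Wi}.

\begin{prop}\label{prop:slope}
\begin{enumerate}
\item[(i)] $E^{s,d}=0$ whenever $d>sN/2$.
\item[(ii)] $E^{2n,nN}\ne0$ for infinitely many $n>0$.
\end{enumerate}
\end{prop}
\begin{proof}
The filtration $F$ of the bar complex gives a multiplicative spectral sequence from $\Ext_{\gr_FH}(\kk,\kk)$ to $\Ext_H(\kk,\kk)$. It converges because the reduced bar complex is finite-dimensional in each internal degree. The first page is graded by triples $(s,d,w)$, and the $r$th differential has degree $(1,0,-r)$. This page is graded commutative, with basis
\[
 \prod_i\epsilon_i^{a_i}\zeta_i^{b_i}\quad(a_i\in\{0,1\},\ b_i\ge0),\qquad
 |\epsilon_i|=(1,d_i,w_i),\quad|\zeta_i|=(2,pd_i,pw_i).
\]
Call $sN/2-d$ the \emph{defect} of a monomial. All generators have nonnegative defect, which proves (i).

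Call $\zeta_i$ \emph{top} if $pd_i=N$. The other $\zeta_i$ have defect at least $1$. Choose a top generator $\zeta$ whose weight $w$ is minimal. A monomial with $(s,d)=(2n+1,nN)$ has defect $N/2$. It therefore has at most $N$ non-top factors $\zeta_i$, and it has at most $m$ factors $\epsilon_i$. So it has at least $n-N-m$ top factors, and its weight is at least $(n-N-m)w$.

Thus, for $r>R:=(N+m)w$, the $r$th differential vanishes on the tridegree of $\zeta^n$, for every $n$. By the Leibniz rule, $\zeta^{p^R}$ survives the first $R$ differentials. All its powers are therefore permanent cycles. None is a boundary, because the bidegree $(2n-1,nN)$ has negative defect. This proves (ii).
\end{proof}

\subsection{The antipode}
The following lemma is a finite-dimensional counterpart of a result of Brown--Gilmartin--Zhang \cite{BGZ} in characteristic zero.

\begin{lem}\label{lem:antipode}
If $p$ is odd, then $S^2=\Id$.
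\end{lem}
\begin{proof}
Radford's formula \cite{Ra} expresses $S^4$ as the composite of conjugation by a grouplike element of $H$ and the coadjoint action of a grouplike element of $H^*$. Both Hopf algebras are connected, so these elements are trivial and $S^4=\Id$. The algebra automorphism $S^2$ is the identity on $H_+/H_+^2$, so it is unipotent. A unipotent involution in odd characteristic is the identity.
\end{proof}

\section{D\'evissage up to a bounded shift}\label{sec:devissage}

\subsection{The statement}
Let $\T$ be a pretriangulated DG category with a bounded $t$-structure whose heart $\Hrt$ is noetherian. Fix a strictly full subcategory $\V\subseteq D(\T)$ that is closed under extensions, under $[-1]$, and under sequential homotopy colimits. Assume that:
\begin{enumerate}
\item[(V1)] $\Hom(X[n],Y)=0$ for $X\in\Hrt$, $Y\in\V$ and $n>0$;
\item[(V2)] $\Hrt[-c_0]\subseteq\V$ for some integer $c_0\ge0$.
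\end{enumerate}
We do not assume that $\V$ comes from a $t$-structure on $\T$. A DG functor $F:\T\to\D$ has \emph{depth at least $c$} if $\bar T_F\V\subseteq\V[-c]$.

\begin{thm}\label{thm:devissage}
If $F:\T\to\D$ is generating and has depth at least $1$, then $\K_n(F)$ is an isomorphism for every $n\in\mathbb Z$.
\end{thm}

In the rest of this section we fix a generating functor $F$, and write $T=F_*F$ and $\bar T=\bar T_F$. We may assume that $\D$ is pretriangulated.

\subsection{A category of filtered objects}
Consider the DG category with objects $(X,i)$, for $X\in\T$ and $i\ge1$, and morphism complexes
\[
 \bigl((X,i),(Y,j)\bigr)\longmapsto
 \begin{cases}\D(FX,FY),&i<j,\\ \T(X,Y),&i=j,\\ 0,&i>j.\end{cases}
\]
Composition is induced by $F$ and the compositions in $\T$ and $\D$. Let $\G$ be its pretriangulated hull, and put $Q_iX=(X,i)$. The identity of $FX$ defines a natural transformation $Q_i\to Q_{i+1}$, whose cone is a DG functor $C_i:\T\to\G$.

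Let $R_i,G_i:D(\G)\to D(\T)$ be the right adjoints of $Q_i$ and $C_i$. The $R_i$ jointly detect isomorphisms, and there are triangles
\begin{equation}\label{eq:G}
 G_iM\longrightarrow R_{i+1}M\longrightarrow R_iM\longrightarrow G_iM[1].
\end{equation}
The definition of $\G$ gives
\begin{equation}\label{eq:RQ}
 R_hQ_iY\cong\begin{cases}TY,&h<i,\\ Y,&h=i,\\ 0,&h>i,\end{cases}
 \qquad\quad
 R_hC_iY\cong\begin{cases}\bar TY,&h=i,\\ Y,&h=i+1,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

Let $\N_j\subseteq\G$ be the full pretriangulated subcategory generated by the images of $C_1,\dots,C_j$. Put $\N_0=0$ and $\N=\bigcup_j\N_j$. The DG functor
\[
 F_j:\T\longrightarrow\N_j/\N_{j-1}
\]
induced by $C_j$ is generating.

\begin{lem}\label{lem:quotient}
The functor $(X,i)\mapsto FX$ induces a Morita equivalence from $\G/\N$ to $\D$.
\end{lem}
\begin{proof}
The functor kills $\N$. In the quotient all the $Q_iX$ become isomorphic, so the $Q_1X$ generate. For $Y\in\T$, put $M=\hocolim_jQ_jY$. Since $G_hQ_jY=0$ for $j>h+1$, we have $G_hM=0$ for all $h$. The cone of $Q_1Y\to M$ lies in the localizing subcategory generated by $\N$. So $M$ is the localization of $Q_1Y$, and
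\[
 \Hom_{\G/\N}(Q_1X,Q_1Y[n])=\varinjlim_j\Hom_{\G}(Q_1X,Q_jY[n])=\Hom_{\D}(FX,FY[n]).
\]
Finally, the objects $FX$ generate $\D$.
\end{proof}

\subsection{The layers of the kernel}
Let $L_j$ be the Bousfield localization of $D(\G)$ that kills $\N_j$, with $L_0=\Id$. By \eqref{eq:G}, an object $M$ is $L_j$-local exactly when the maps $R_{j+1}M\to R_jM\to\cdots\to R_1M$ are isomorphisms. By \eqref{eq:RQ},
\begin{equation}\label{eq:unchanged}
 R_hM\xrightarrow{\ \sim\ }R_hL_jM\qquad(h\ge j+2)
\end{equation}
for every $M$. Define endofunctors of $D(\T)$ by
\[
 T_j=R_1L_jQ_1\quad(j\ge0),\qquad
 W_j=R_1L_{j-1}C_j\cong R_jL_{j-1}C_j\quad(j\ge1).
\]

\begin{lem}\label{lem:layers}
For $Y\in D(\T)$ and $j\ge1$, there are isomorphisms
\[
 \bar T_{F_j}Y\cong W_jY[-1],\qquad W_jY\cong T_{j-1}\bar T^{\,j}Y[j-1].
\]
\end{lem}
\begin{proof}
The functor $\N_j/\N_{j-1}\to\G/\N_{j-1}$ is fully faithful, so the monad of $F_j$ is $G_jL_{j-1}C_j$. By \eqref{eq:RQ} and \eqref{eq:unchanged}, the maps
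\[
 Y\to R_{j+1}Q_{j+1}Y\to R_{j+1}C_jY\to R_{j+1}L_{j-1}C_jY
\]
are isomorphisms. Thus \eqref{eq:G} becomes a triangle
\[
 W_jY[-1]\longrightarrow G_jL_{j-1}C_jY\longrightarrow Y\longrightarrow W_jY,
\]
which is split by the unit of the monad. This gives the first isomorphism.

Say that $M$ is \emph{concentrated at $i$ with value $Z$} if $R_iM\cong Z$ and $R_hM=0$ for $h\ne i$. We claim that, if moreover $i\le j$, then
\begin{equation}\label{eq:concentrated}
 L_{j-1}M\cong L_{j-1}Q_1\bar T^{\,i-1}Z[i-1].
\end{equation}
For $i=1$, the counit $Q_1Z\to M$ is an isomorphism by \eqref{eq:RQ}. Suppose $i>1$. Then $\Hom(Q_{i-1}Z,M)=0$, so the counit $Q_iZ\to M$ extends to a map $C_{i-1}Z\to M$. This map is an isomorphism after applying $R_i$. Its cone is therefore concentrated at $i-1$ with value $\bar TZ[1]$. Since $L_{j-1}$ kills $C_{i-1}Z$, induction on $i$ proves \eqref{eq:concentrated}.

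Now take the localization triangle $M'\to C_jY\to M''$ in which $M'$ lies in the localizing subcategory generated by the images of $Q_1,\dots,Q_j$, and $R_hM''=0$ for $h\le j$. We have $R_hM'=0$ for $h>j$, so $M'$ is concentrated at $j$ with value $\bar TY$. The object $M''$ is $L_{j-1}$-local and $R_1M''=0$. Hence $W_jY\cong R_1L_{j-1}M'$, and \eqref{eq:concentrated} gives the second isomorphism.
\end{proof}

\begin{prop}\label{prop:depth}
If $F$ has depth at least $c\ge1$, then every $F_j$ has depth at least $c+1$.
\end{prop}
\begin{proof}
We show by induction on $j$ that $T_j\V\subseteq\V$, starting from $T_0\cong\Id$. Suppose that $T_{j-1}\V\subseteq\V$. By Lemma~\ref{lem:layers},
\begin{equation}\label{eq:W}
 W_j\V\subseteq\V[j-1-jc]\subseteq\V[-c],
\end{equation}
where the last inclusion uses $c\ge1$. By the same lemma, $F_j$ has depth at least $c+1$.

It remains to treat $T_j$. Let $Y\in\V$ and $M_0=L_{j-1}Q_1Y$. On $L_{j-1}$-local objects, $G_j$ is right adjoint to $L_{j-1}C_j$. Use the counit to define $L_{j-1}$-local objects $M_n$ by triangles
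\begin{equation}\label{eq:telescope}
 L_{j-1}C_jG_jM_n\longrightarrow M_n\longrightarrow M_{n+1}\longrightarrow L_{j-1}C_jG_jM_n[1].
\end{equation}
After applying $G_j$, the first arrow is split surjective, with the unit as a section. Hence $G_jM_n\to G_jM_{n+1}$ is zero, and
\[
 G_jM_{n+1}\cong\bar T_{F_j}G_jM_n[1]\cong W_jG_jM_n.
\]
It follows that $\hocolim M_n$ is $L_j$-local. As $L_j$ inverts all the transition maps, this homotopy colimit is $L_jQ_1Y$.

By \eqref{eq:RQ} and \eqref{eq:unchanged}, $R_{j+1}M_0=0$. So $G_jM_0\cong T_{j-1}Y[-1]\in\V[-1]$. By \eqref{eq:W}, $G_jM_n\in\V[-1]$ for all $n$. Applying $R_1$ to \eqref{eq:telescope} shows that $R_1M_{n+1}$ is an extension of $W_jG_jM_n[1]\in\V$ by $R_1M_n$. Since $R_1M_0=T_{j-1}Y\in\V$, every $R_1M_n$ lies in $\V$. Therefore $T_jY\cong\hocolim R_1M_n\in\V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:devissage}}
We prove the conclusion for all generating functors of depth at least $c$, by descending induction on $c$ from $c_0+1$ to $1$.

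Suppose $F$ has depth at least $c_0+1$, and let $Y\in\Hrt$. By (V2), $\bar TY\in\V[-1]$. By (V1), the hypothesis of Theorem~\ref{thm:BL} holds, and that theorem gives the conclusion.

Now suppose $F$ has depth at least $c\ge1$, and that the conclusion holds in depth at least $c+1$. By Proposition~\ref{prop:depth}, every $F_j$ induces isomorphisms on all $K$-groups. The localization sequences for $\N_{j-1}\to\N_j\to\N_j/\N_{j-1}$, the five lemma, and passage to the colimit give
\[
 (C_j)_j:\bigoplus_{j\ge1}\K_n(\T)\xrightarrow{\ \sim\ }\K_n(\N).
\]
The $Q_i$ are fully faithful and give a semiorthogonal decomposition of $\G$. Hence also
\[
 (Q_i)_i:\bigoplus_{i\ge1}\K_n(\T)\xrightarrow{\ \sim\ }\K_n(\G).
\]
By additivity, $\K_n(C_j)=\K_n(Q_{j+1})-\K_n(Q_j)$. Thus $\K_n(\N)\to\K_n(\G)$ is injective for every $n$, and $Q_1$ identifies $\K_n(\T)$ with its cokernel. By localization and Lemma~\ref{lem:quotient}, this cokernel is $\K_n(\D)$, and the resulting isomorphism is $\K_n(F)$. \qed

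\section{Grading gaps and cellularity}\label{sec:gap}

\subsection{Induction from $A_0$}
Put $\T=\D^c(A_0,H)$ and $\D=\Dc$, and let $\Hrt\subseteq\T$ be the heart from (Q3). We enhance each of the two stable categories in (Q1) by the DG category of acyclic complexes of projective-injective objects. The functor $A\otimes_{A_0}-$ is exact and preserves projective-injectives, so it defines a DG functor $F:\T\to\D$. It is generating because $F(q^nL_x)=q^nP_x$.

The categories $\D(A_0,H)$ and $\D(A,H)$ are algebraic and compactly generated \cite[Sections 6 and 7]{Qi14}. Keller's theorem \cite[Theorem 4.3]{Ke94} identifies them with $D(\T)$ and $D(\D)$. These identifications intertwine the restriction functors, hence also their left adjoints. Since $A=A_0\oplus A_+$, we obtain
\begin{equation}\label{eq:Tbar}
 \bar T_FY\cong A_+\otimes_{A_0}Y,\qquad
 e_y\bar T_FY\cong\bigoplus_{x\in J}e_yA_+e_x\otimes e_xY,
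\end{equation}
with the diagonal $H$-action.

\begin{lem}\label{lem:tensor}
Let $W$ be a graded $H$-module with finite-dimensional homogeneous pieces, concentrated in degrees at least $\gamma$. For any graded $H$-module $Y$, the stable object $W\otimes Y$ is a sequential homotopy colimit of finite iterated extensions of the objects $q^dY$, $d\ge\gamma$.
\end{lem}
\begin{proof}
The submodules $W_{(n)}=H\cdot W_{\le n}$ are finite-dimensional, with composition factors $q^d\kk$, $d\ge\gamma$. Tensor the exact sequence $0\to\bigoplus W_{(n)}\to\bigoplus W_{(n)}\to W\to0$ with $Y$.
\end{proof}

\subsection{The cell-basis theorem}
\begin{thm}\label{thm:main}
Suppose that $A_d=0$ for $0<d<N/2$. Then $F$ induces isomorphisms
\[
 \K_n(\D^c(A_0,H))\cong\K_n(\Dc)\qquad(n\in\mathbb Z).
\]
Moreover, $\tria(\mathcal S)=\Pc=\Dc$, and the $[P_x]$ form an $\OH$-basis of $\K_0(\Dc)$. Every finitely generated cofibrant module becomes finite cell after adding a finite-cell module.
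\end{thm}
\begin{proof}
Put $g=\lceil N/2\rceil$. Let $\V\subseteq\D(A_0,H)$ consist of the objects $Y$ whose underlying $H$-module satisfies
\begin{equation}\label{eq:V}
 \sHom(\kk,q^dY[s])=0\qquad\text{whenever }d\ge0\text{ and }d\ge g(s+1).
\end{equation}
Since $\kk$ is compact, this condition is preserved by extensions, summands and homotopy colimits. It is also preserved by $[-1]$, and by $q^e[1]$ for $e\ge g$. As $A_+$ is concentrated in degrees at least $g$, formula \eqref{eq:Tbar} and Lemma~\ref{lem:tensor} give $\bar T_F\V\subseteq\V[-1]$.

It suffices to check (V1) and (V2) on the simple objects $q^{-j}L_x$, $0\le j<\ell$. For $Y\in\V$ and $n>0$, condition \eqref{eq:V} gives
\[
 \Hom(q^{-j}L_x[n],Y)=\sHom(\kk,q^je_xY[-n])=0.
\]
This proves (V1). For (V2) take $c_0=\ell$. We must show that $\sHom(\kk,q^{d-j}\kk[s-\ell])=0$ for $(d,s)$ as in \eqref{eq:V}. If $s<\ell$, this follows from (Q4), because $d-j>-\ell$. If $s\ge\ell$, then
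\[
 d-j>g(s+1)-\ell\ge g(s-\ell)\ge(s-\ell)N/2,
\]
and Proposition~\ref{prop:slope}(i) applies.

Theorem~\ref{thm:devissage} now gives the isomorphisms on $K$-theory. With (Q3), they give the basis of $\K_0$. The simple objects of $\Hrt$ generate $\T$ as a triangulated category, so $\tria(\mathcal S)$ contains $F(\T)$. It therefore contains every compact object up to summands, and its Grothendieck group maps onto $\K_0(\Dc)$. Thomason's theorem gives $\tria(\mathcal S)=\Dc$. Since $\tria(\mathcal S)\subseteq\Pc$, also $\Pc=\Dc$. The last assertion is (Q2).
\end{proof}

\begin{example}
Let $H$ be the restricted enveloping algebra of the strictly upper triangular $n\times n$ matrices, with $\deg E_{ij}=2(j-i)$. Then $\ell=2(p-1)\binom{n+1}{3}$, whereas $N/2=p(n-1)$. The required gap is linear in $n$ instead of cubic.
\end{example}

\subsection{A bounded $t$-structure}
Recall that $\delta$ is the top degree of $H_+/H_+^2$. Thus $E^{1,d}=0$ for $d>\delta$.

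\begin{thm}\label{thm:tstructure}
Suppose that $A_d=0$ for $0<d<(\ell+\delta)/2$. Then $\Dc$ has a bounded $t$-structure. If $H$ is generated by one homogeneous element, then $\ell+\delta=N$, and the heart has finite length.
\end{thm}
\begin{proof}
Put $\gamma=\lceil(\ell+\delta)/2\rceil$, and start with the $t$-structure of (Q3). Testing on simple objects shows that $q^e[i]$ preserves $\T^{\ge0}$ provided that
\[
 \sHom(\kk,q^d\kk[s])=0\qquad(d>e-\ell,\ s<i).
\]
By (Q4) this holds for $q$. It also holds for $q^{2\gamma}[2]$, since $2\gamma-\ell\ge\delta$. Consequently
\[
 \mathcal U=\{Y\in\T^{\ge0}:q^\gamma Y[1]\in\T^{\ge0}\}
\]
is preserved by $q$ and by $q^\gamma[1]$.

The functor $q^{-\gamma}$ preserves $\T^{\le0}$. Hence an object $Y\in\T^{\ge0}$ lies in $\mathcal U$ if and only if
\[
 \Hom_{\Hrt}\bigl(\mathrm H^0(q^{-\gamma}Z),\mathrm H^0Y\bigr)=0\qquad\text{for all }Z\in\T^{\le0}.
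\]
Since $\Hrt$ has finite length, this says that $\mathrm H^0Y$ belongs to the torsion-free class of a torsion pair. By Happel--Reiten--Smal\o\ \cite[Proposition I.2.1]{HRS}, $\mathcal U$ is the nonnegative part of a bounded $t$-structure on $\T$. Let $\Hrt'$ be its heart.

Membership in $\mathcal U$ is the same condition on each component $e_xY$, and $q^d\mathcal U\subseteq\mathcal U[-1]$ for $d\ge\gamma$. By \eqref{eq:Tbar} and Lemma~\ref{lem:tensor}, $\Hom(X,\bar T_FY[n])=0$ for $X,Y\in\Hrt'$ and $n\le0$. Theorem~\ref{thm:BL} now gives the $t$-structure on $\Dc$.

Finally, suppose $H\cong\kk[\partial]/(\partial^a)$ with $\deg\partial=\delta$. Then $\ell+\delta=a\delta=N$. The indecomposables of $\T$ are grading shifts of finitely many Jordan blocks $Y$, and these satisfy $Y[2]\cong q^{-N}Y$. So $\T$ has finitely many indecomposables up to suspension, and $\Hrt'$ has finitely many indecomposables. Let $Z$ be their sum. The integer $\dim\Hom(Z,Y)$ strictly decreases when $Y\in\Hrt'$ is replaced by a proper subobject, so $\Hrt'$ has finite length. By Theorem~\ref{thm:BL}, so does the heart of $\Dc$.
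\end{proof}

\section{Optimality and examples}\label{sec:sharp}
In this section $A$ is commutative, $A_0=\kk$, and $H$ acts trivially on $A$. Thus $A\#H=A\otimes H$, and finitely generated graded-projective $A$-modules are free.

\subsection{Hochschild traces}
Let $M$ be a graded $A\otimes H$-module that is free of finite rank over $A$. A basis gives an algebra map $\rho_M:H\to\operatorname{Mat}_n(A)$. Composing it with the generalized trace \cite[Section 1.2]{Lo} gives
\[
 \tr_M:\HH_s(H)\to\HH_s(A),\qquad
 h_0\otimes\cdots\otimes h_s\mapsto\sum_{i_0,\dots,i_s}\rho_M(h_0)_{i_0i_1}\otimes\cdots\otimes\rho_M(h_s)_{i_si_0}.
\]
Inner automorphisms act trivially on Hochschild homology, so $\tr_M$ does not depend on the basis.

\begin{lem}\label{lem:trace}
If a finitely generated cofibrant module $U$ lies in $\Pc$, then $\tr_U=0$ for every $s>0$.
\end{lem}
\begin{proof}
For block triangular matrices, the displayed sum involves only the diagonal blocks. So $\tr$ is additive on $A$-split exact sequences. For a cell $q^nA$ it factors through $\HH_s(\kk)=0$. Now use (Q2).
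\end{proof}

Let $\varepsilon_*:\HH_s(H)\to\Tor_s^H(\kk,\kk)$ be induced by applying the counit to the factor $h_0$. The following splitting is known from Hopf-cyclic homology \cite{KR}.

\begin{lem}\label{lem:section}
If $S^2=\Id$, then $\varepsilon_*$ is surjective.
\end{lem}
\begin{proof}
Send $h^1\otimes\cdots\otimes h^s$ in the bar complex to
\[
 \sum S\bigl(h^1_{(1)}\cdots h^s_{(1)}\bigr)\otimes h^1_{(2)}\otimes\cdots\otimes h^s_{(2)}.
\]
This is a section of $\varepsilon_*$ on chains. It commutes with the inner face maps because the coproduct is multiplicative, and with the first because $\sum S(h_{(1)})h_{(2)}=\varepsilon(h)$. It commutes with the last because $\sum h_{(2)}S(h_{(1)})=\varepsilon(h)$, which holds since $S=S^{-1}$.
\end{proof}

\subsection{A summand attached to a cohomology class}
Fix integers $r,s\ge1$ and $d\ge(s+1)r$, and a class $\zeta\in E^{s,d}$. Put $e=d-sr\ge r$ and
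\begin{equation}\label{eq:A}
 R=\kk[x_1,\dots,x_s]/(x_1,\dots,x_s)^2,\qquad A=R[y]/(y^2),\qquad
 \deg x_i=r,\quad\deg y=e.
\end{equation}
The algebra $A$ vanishes in degrees strictly between $0$ and $r$.

\begin{prop}\label{prop:summand}
There are a strict summand $U$ of a finite-cell module over $A$ and a linear functional $\psi$ on $\HH_s(A)$ such that
\[
 \psi(\tr_U(z))=\pm\langle\zeta,\varepsilon_*z\rangle\qquad(z\in\HH_s(H)).
\]
\end{prop}
\begin{proof}
\emph{A family of modules.}
Write $\zeta$ as a Yoneda product of classes in $\Ext^1_H(X_{i-1},X_i)$, $1\le i\le s$. Here the $X_i$ are finite-dimensional graded modules, $X_0=\kk$ and $X_s=q^d\kk$. Represent these classes by homogeneous derivations $c_i:H\to\Hom_\kk(X_{i-1},X_i)$, so that $c_i(hh')=hc_i(h')+c_i(h)h'$. Up to sign, $\zeta$ is represented by the cocycle
\begin{equation}\label{eq:cocycle}
 h_1\otimes\cdots\otimes h_s\longmapsto c_s(h_1)c_{s-1}(h_2)\cdots c_1(h_s)\in\kk.
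\end{equation}
Put $V=\bigoplus_{i=0}^{s-1}q^{-ir}X_i$. Regard each $c_i(h)$ as an operator on $V$, identifying the target of $c_s(h)$ with the summand $X_0$. Define $R$-linear operators on $R\otimes V$ by
\[
 \rho(h)=h+\sum_{i<s}x_ic_i(h),\qquad f(h)=x_sc_s(h).
\]
They have degrees $\deg h$ and $\deg h-e$. Since $x_ix_j=0$,
\[
 \rho(hh')=\rho(h)\rho(h'),\qquad f(hh')=\rho(h)f(h')+f(h)\rho(h'),\qquad f(h)f(h')=0.
\]

Put $O=\kk[y]/(y^2)$. Let $Z$ be a graded free $O$-module of finite rank, with an $O$-linear endomorphism $\Theta$ of degree $e$. The three identities show that
\[
 M(Z,\Theta)=Z\otimes R\otimes V,\qquad h\longmapsto1\otimes\rho(h)+\Theta\otimes f(h),
\]
is a graded $A\otimes H$-module. The construction is exact and functorial in $(Z,\Theta)$. The module $M(O,0)$ has a filtration with subquotients $A\otimes q^{-ir}X_i$, so it is finite cell. Hence $M(Z,\Theta)$ is finite cell whenever $\Theta$ is strictly triangular in a homogeneous basis.

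\emph{The summand.}
Set $U=M(O,y)$. Let $Z$ have basis $u_1,u_2,u_3,u_4$ in degrees $-e,0,0,e$, and put
\[
 \Theta u_1=u_2,\qquad\Theta u_2=u_4-yu_3,\qquad\Theta u_3=u_4,\qquad\Theta u_4=0.
\]
Define $O$-linear maps $\iota:O\to Z$ and $\pi:Z\to O$ by
\[
 \iota(1)=u_3-u_2-yu_1,\qquad\pi(u_1)=\pi(u_2)=0,\quad\pi(u_3)=1,\quad\pi(u_4)=y.
\]
Using $y^2=0$, one checks that $\Theta\iota=y\iota$, $\pi\Theta=y\pi$ and $\pi\iota=\Id$. Thus $U$ is a strict summand of the finite-cell module $M(Z,\Theta)$.

\emph{The functional.}
Write $a=\bar a+ya'$ for $a\in A$, with $\bar a,a'\in R$. Since $(ab)'=\bar ab'+a'\bar b$, the maps
\[
 \kappa(a_0\otimes\cdots\otimes a_n)=\bar a_0a_1'\otimes\bar a_2\otimes\cdots\otimes\bar a_n
\]
anticommute with the Hochschild differentials of $A$ and $R$.

Define $\phi:R^{\otimes s}\to\kk$ on tensors of monomials as follows. On a cyclic permutation of $x_s\otimes\cdots\otimes x_1$, its value is the sign of the permutation. On all other tensors it is zero. To see that $\phi$ kills boundaries, it is enough to consider tensors in $R^{\otimes(s+1)}$ that contain each $x_i$ once and one factor $1$. If that factor is not the first, the boundary is zero. Otherwise the tensor is $1\otimes v_1\otimes\cdots\otimes v_s$, and its boundary is
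\[
 v_1\otimes\cdots\otimes v_s+(-1)^sv_s\otimes v_1\otimes\cdots\otimes v_{s-1},
\]
which $\phi$ kills. So $\psi=\phi\kappa$ descends to $\HH_s(A)$.

We have $\rho_U=\rho+yf$. The operator $c_s(h_1)$ takes values in the trivial module $X_0$, so $\rho(h_0)f(h_1)=\varepsilon(h_0)x_sc_s(h_1)$. Therefore $\kappa\tr_U(h_0\otimes\cdots\otimes h_s)$ is the generalized trace of
\[
 \varepsilon(h_0)\,x_sc_s(h_1)\otimes\rho(h_2)\otimes\cdots\otimes\rho(h_s).
\]
The functional $\phi$ extracts the coefficient of $x_s\otimes\cdots\otimes x_1$. This coefficient is $\varepsilon(h_0)$ times the value of \eqref{eq:cocycle}.
\end{proof}

\subsection{The optimal gap}
\begin{thm}\label{thm:sharp}
Suppose that $p$ is odd, or that $p=2$ and $S^2=\Id$. Let $r$ be an integer with $0<r<N/2$. There is a finite-dimensional commutative algebra $A$ with trivial $H$-action, with $A_0=\kk$ and $A_d=0$ for $0<d<r$, such that
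\[
 \Pc\ne\Dc,\qquad\K_0(\Dc)\ne\OH[A].
\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:slope}(ii), there is a nonzero class $\zeta\in E^{2n,nN}$ with $n\ge r$. Since $N\ge2r+1$, we have $nN\ge(2n+1)r$. Take $A$ as in \eqref{eq:A}, with $s=2n$ and $d=nN$, and take $U$ from Proposition~\ref{prop:summand}. As a strict summand of a finite-cell module, $U$ is compact and cofibrant.

By Lemmas~\ref{lem:antipode} and~\ref{lem:section}, some $z\in\HH_s(H)$ satisfies $\langle\zeta,\varepsilon_*z\rangle\ne0$. Hence $\tr_U\ne0$, and $U\notin\Pc$ by Lemma~\ref{lem:trace}. Thomason's theorem gives $[U]\notin\OH[A]$.
\end{proof}

\begin{rem}
For every $H$, the algebra $\kk[z_1,\dots,z_m]/(z_i^p)$ with primitive generators of degrees $d_i$ has the same graded dimension as $H$, and has involutive antipode. So the gap in Theorem~\ref{thm:main} is optimal among those depending only on $\dim_qH$, in characteristic two as well.
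\end{rem}

\subsection{Example: a $p$-DG algebra}
For $p$-DG algebras with $p$ odd, the threshold is already visible over the dual numbers.

\begin{example}
Let $p=2a+1$ and $H=\kk[\partial]/(\partial^p)$ with $\deg\partial=2$. Put
\[
 A=\kk[y]/(y^2),\qquad\deg y=p-1,\qquad\partial_A=0.
\]
Let $U_\pm=\kk[\partial]/(\partial^{2a})$, with $y$ acting as $\pm\partial^a$. These modules are free of rank $a$ over $A$. The action maps give $A$-split exact sequences
\[
 0\longrightarrow q^{p-1}U_\mp\longrightarrow A\otimes U_\pm\longrightarrow U_\pm\longrightarrow0,
\]
whose middle terms are finite cell. In the homotopy category, where $[2]\cong q^{-2p}$, the two connecting maps compose to a morphism
\[
 U_+\longrightarrow q^{2p-2}U_+[2]\cong q^{-2}U_+.
\]
By the octahedral axiom, every iterate $U_+\to q^{-2n}U_+$ has a finite-cell cone. For large $n$ the iterate vanishes for degree reasons. So $U_+$ is a homotopy retract of a finite-cell module. Being free over $A$, it is compact and cofibrant \cite[Corollary 6.9]{Qi14}.

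The trace $\operatorname{Tr}_A(\partial^a)$ is additive and vanishes on cells, but it equals $ay\ne0$ on $U_+$. By (Q2), $U_+$ has no finite-cell representative. Thus the condition $A_{p-1}=0$ cannot be omitted from the gap $A_1=\dots=A_{p-1}=0$, even for evenly graded algebras.
\end{example}

\end{document}
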